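\documentclass[DIV12,11pt,a4paper]{scrartcl}
\usepackage{enumerate,amsmath,amsfonts,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\PA}{\mathsf{PA}}
\newcommand{\TSP}{\mathsf{TSP}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Poi}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{Optimal Tail Bounds and a Planar Central Limit Theorem for Power Assignments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The nodes of a wireless ad hoc network have to choose transmit powers that keep the network connected and are as small as possible in total. For $n$ random nodes in the $d$-dimensional unit cube and a distance-power gradient $p\ge1$, de Graaf and Manthey proved that the optimal total power converges completely. We determine its fluctuations. For all $d\ge2$ and $p>0$, we find both tails up to constant factors in the exponent, from the scale of the standard deviation to deviations of the largest possible order. In particular, the variance is $\Theta(n^{1-2p/d})$, and a small fixed relative error has probability $\exp(-\Theta(n^{\min\{1,d/p\}}))$. In the plane, we prove a central limit theorem for every $p>0$.

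Our main tool is a bound on the influence of a point in terms of the holes near it. Traveling salesman tours satisfy the same bound. This yields their complete convergence for $p\ge d$, which de Graaf and Manthey left open.
\end{abstract}

\section{Introduction}

Battery life is the scarce resource of a wireless ad hoc network. Each node should transmit as weakly as it can, yet every message must be able to reach its destination through other nodes. If the nodes are scattered at random, then the least total power that achieves this is a random variable. Its typical value is understood. To dimension a network, one also needs to know how far it strays from this value, and how often.

\subsection{Problem Statement and Previous Results}

Each node $v$ of a finite set $X\subset\R^d$ receives a \emph{range} $r_v\ge0$ and consumes power $r_v^p$, where $p$ is the \emph{distance-power gradient}. Nodes $u$ and $v$ are adjacent if $\|u-v\|\le\min\{r_u,r_v\}$. We write $\PA(X)$ for the minimum of $\sum_v r_v^p$ over all assignments whose graph is connected. The problem is NP-hard for $d\ge2$~\cite{CPS}. A minimum spanning tree (MST) gives a $2$-approximation~\cite{KKKP}, and the ratio $5/3$ can be approached~\cite{Althaus}.

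Let $\PA(n)$ be the optimum for $n$ independent uniform points in $[0,1]^d$, and let
\[
Y_n=n^{p/d}\cdot\PA(n).
\]
De Graaf and Manthey~\cite{GM} proved that $Y_n/n$ converges completely to a constant for all $d$ and all $p\ge1$. Using an inequality of Warnke~\cite{Warnke}, they obtained for every $\beta>0$ the bound
\begin{equation}\label{eq:old}
\Prob\bigl(|Y_n-\E Y_n|\ge t\bigr)\le O(n^{-\beta})+\exp\Bigl(-\frac{t^2}{C_\beta\, n(\log n)^{2p/d}}\Bigr).
\end{equation}
For $1\le p<d$, their results also make Rhee's inequality~\cite{Rhee,Yukich} applicable. It gives $e^{-\Omega(n)}$ for $t=\Theta(n)$, but no information below $t=n^{(d+p)/(2d)}$. We know of no earlier result on the order of the variance of $Y_n$ or on its limit law.

More is known for other functionals. The length of the planar traveling salesman (TSP) tour has sub-Gaussian tails~\cite{RT}, and MSTs obey a central limit theorem~\cite{KL}. For certain locally defined graphs and $p>d$, Hirsch and Willhalm~\cite{HW} showed that upper large deviations have speed $n^{d/p}$. For the TSP with edge lengths raised to a power $p\ge d$, complete convergence is the first open problem in~\cite{GM}. The mean converges for $p=d=2$~\cite{Yukich95}, and D'Achille, Mattesini, and Trevisan~\cite{DMT} recently proved polynomial tail bounds for $d\ge3$ and $1\le p<d^2/2$. Very recently, Su~\cite{Su} gave a criterion for Gaussian fluctuations of planar functionals that are homogeneous of order $1$, and verified it for tours, matchings, and the Held--Karp bound.

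\subsection{Our Contribution}

The following results hold for every $d\ge2$, except where stated otherwise.
\begin{enumerate}
\item For every $p>0$, we replace \eqref{eq:old} by matching upper and lower bounds (Theorem~\ref{thm:main}):
\[
\Prob(Y_n\ge\E Y_n+t)=e^{-\Theta(\min\{t^2/n,\;t^{d/p}\})},\qquad
\Prob(Y_n\le\E Y_n-t)=e^{-\Theta(t^2/n)}.
\]
They are valid from a constant times $\sqrt n$ up to a constant fraction of the largest possible deviation. They give the order of the variance and the speed of complete convergence (Corollary~\ref{cor:speed}).
\item We prove a concentration inequality for all \emph{locally smooth} functionals (Theorem~\ref{thm:general}). It gives complete convergence of the TSP for every $p>1$, and it removes the restriction $p<d^2/2$ from the result of~\cite{DMT} on monopartite tours (Theorem~\ref{thm:tsp}).
\item For $d=2$ and every $p>0$, we prove that $(Y_n-\E Y_n)/\sqrt n$ has a nondegenerate normal limit, with an explicit but slow rate (Theorem~\ref{thm:clt}).
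\end{enumerate}
We have not been able to prove a central limit theorem for $d\ge3$. Section~\ref{sec:concl} describes the obstacle.

Our geometric starting point is a local form of the longest-edge lemma of~\cite{GM}: a node with a large range has a proportionally large hole nearby. For the upper bounds, we fill the holes above a size that depends on $t$, and we treat the filled instance and the holes separately. For the lower bounds, we find linearly many independent switches, each of which raises the optimum by a constant.

The plan of the proof of the central limit theorem is Su's~\cite{Su}: cut the square into blocks, show that the cutting error has small variance, and condition on a window of sample sizes. The principle behind the variance estimate goes back to Aizenman and Wehr~\cite{AW}; see also Chatterjee~\cite{Ch18}. What we add is a cutting estimate for power assignments that holds for all $p$, the positivity of the limiting variance, and a short proof of the variance estimate by a change of measure.

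\section{Definitions and Notation}

We fix $d\ge2$ and $p>0$. The positive constants $c$ and $C$ may change from line to line. They depend only on $d$, $p$, the functional, and parameters that are declared fixed. We write $|A|$ for volume or cardinality and $\|\cdot\|_q$ for the $L^q$ norm of a random variable.

Cubes are axis-parallel. The \emph{dyadic cubes} of a cube $D$ arise by repeated halving, with faces assigned in some fixed way. A region is \emph{vacant} if it contains no point of $X$. The set $X$ is \emph{$h$-dense} in $\Gamma$ if $\dist(y,X)\le h$ for all $y\in\Gamma$. To \emph{insert} an edge $uv$ means to raise $r_u$ and $r_v$ to at least $\|u-v\|$. This costs at most $2\|u-v\|^p$.

A \emph{Euclidean functional} $\F$ is a nonnegative measurable function of finite subsets of $\R^d$ that is translation invariant and homogeneous of order $p$, with $\F(\emptyset)=0$. We work at unit density. Thus $U_1,U_2,\ldots$ are independent and uniform in $D_n=[0,n^{1/d}]^d$, $X_m=\{U_1,\ldots,U_m\}$, and $Y_n=\PA(X_n)$. By $\Poi_D$ we denote the restriction to $D$ of a Poisson process of intensity $1$.

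Fix a small constant $\theta\in(0,1/d]$. For a cube $D$, a closed set $X\subseteq D$, and $x\in D$, call $s\in[0,\diam D]$ \emph{admissible} if some $y\in D$ satisfies
\[
\|y-x\|\le s\quad\text{and}\quad\dist(y,X)\ge\theta s .
\]
The \emph{hole radius} $\rho_D(x,X)$ is the largest admissible $s$. The truncated version $\rho_D^h(x,X)$ is the largest admissible $s\le h$. The following facts are immediate.
\begin{itemize}
\item Both quantities can only decrease when points are added to $X$.
\item If $X\ne\emptyset$, then $\dist(x,X)\le\rho_D(x,X)$. If $X$ is $h$-dense in $D$, then $\rho_D(x,X)\le h/\theta$.
\item We have $\rho^h_D\le\rho_D$, with equality if $\rho_D\le h$. The value $\rho^h_D(x,X)$ depends only on the points within distance $2h$ of $x$.
\end{itemize}

\begin{definition}[locally smooth]
A Euclidean functional $\F$ is \emph{locally smooth} if, for some $\theta$ and $C$, all cubes $D$, all finite $X\subset D$, and all $x\in D$,
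\[
\bigl|\F(X\cup\{x\})-\F(X)\bigr|\le C\rho_D(x,X)^p .
\]
\end{definition}

\section{Properties of the Power Assignment Functional}

\subsection{Ranges and Cones}

Our repairs of disconnected graphs rest on the next lemma. Parts (b) and (c) simplify the cone arguments that~\cite{GM} uses to cope with unbounded degrees.

\begin{lemma}\label{lem:repair}
Let ranges $r$ on a finite set $X$ be given.
\begin{enumerate}[(a)]
\item Suppose that the graph has $k$ components, each containing a point of a connected set $\Gamma$ in which $X$ is $h$-dense. Then it can be made connected at cost at most $2(k-1)(2h)^p$.
\item Let $v\in\R^d$ and $0<s\le R$. The points $u\in X$ with $s\le\|u-v\|\le\min\{r_u,R\}$ lie in at most $(3R/s)^d$ components.
\item Let $v\notin X$. The points $u\in X$ with $\|u-v\|\le\min\{r_u,R\}$ can be brought into one component at cost at most $CR^p$.
\end{enumerate}
\end{lemma}

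\begin{proof}
(a) Let $k\ge2$. The closed $h$-neighborhoods of one component and of the union of the others cover $\Gamma$, and both meet $\Gamma$. Hence they intersect, and an edge of length at most $2h$ joins two components. Insert it and repeat.

(b) Two such points in different components are more than $s$ apart. So representatives of the components are the centers of disjoint balls of radius $s/2$ inside a ball of radius $3R/2$.

(c) Cover $\R^d$ by a constant number of cones with apex $v$ and angular diameter at most $\pi/3$. Among the given points in the $i$th cone, let $u_i$ be nearest to $v$, and raise its range to at least $2R$. Every other given point $u$ of this cone satisfies $\|u-u_i\|\le\|u-v\|\le\min\{r_u,R\}$, so it is adjacent to $u_i$. The points $u_i$ are pairwise adjacent.
\end{proof}

\begin{lemma}[large ranges need holes]\label{lem:range}
If $\theta$ is small enough, then every optimal assignment for $X\subset D$ satisfies $r_v\le\rho_D(v,X)$ for all $v\in X$.
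\end{lemma}

\begin{proof}
Let $R=r_v>0$. Optimality gives $R\le\diam D$. Let $\Gamma$ be the set of points of $D$ within distance $R$ of $v$, and let $h=\max_{y\in\Gamma}\dist(y,X)$. Halve the range of $v$. Every component that does not contain $v$ now contains a former neighbor of $v$ at distance between $R/2$ and $R$. By Lemma~\ref{lem:repair}(b), there are at most $6^d$ such components. Part (a) reconnects them, so optimality gives
\[
(1-2^{-p})R^p\le2\cdot6^d(2h)^p .
\]
Thus $h\ge\theta R$ for a suitable $\theta$, and $R$ is admissible.
\end{proof}

\subsection{Deterministic Properties}

\begin{lemma}\label{lem:smooth}
$\PA$ is locally smooth.
\end{lemma}

\begin{proof}
We may assume $X\ne\emptyset$ and $x\notin X$. Attaching $x$ to a solution for $X$ costs at most $2\dist(x,X)^p$. Conversely, an optimal assignment for $X\cup\{x\}$ has $r_x\le\rho_D(x,X\cup\{x\})\le\rho_D(x,X)$. Delete $x$ and apply Lemma~\ref{lem:repair}(c) to its neighbors.
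\end{proof}

The next lemma is a variant of a classical packing property of MSTs~\cite{GP}.

\begin{lemma}\label{lem:mst}
To the edges $e$ of an MST of $X\subset D$, one can assign disjoint vacant dyadic cubes $S_e$ of side at least $\|e\|/(12\sqrt d)$. Consequently, $Y_n\le C\max\{n,n^{p/d}\}$.
\end{lemma}

\begin{proof}
The open ball with diameter $e$ is vacant. Let $f$ be another tree edge with $\|f\|\le\|e\|$. It lies on one side of the cut defined by $e$. So both its endpoints are at distance at least $\|e\|$ from the endpoint $u$ of $e$ on the other side. By the parallelogram law, the midpoint of $f$ is at distance at least $\sqrt3\|e\|/2$ from $u$, and hence more than $\|e\|/3$ from the midpoint of $e$. The open balls of radius $\|e\|/6$ around the midpoints are therefore disjoint and vacant. Let $S_e$ be the largest dyadic cube of diameter less than $\|e\|/6$ that contains the midpoint of $e$.

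In $D_n$, this gives $\sum_e\|e\|^d\le Cn$. The last claim follows from $Y_n\le2\sum_e\|e\|^p$.
\end{proof}

We now cut out a cube $A\subseteq D$ of side $a\ge1$. Let $\Lambda$ be the grid on $\partial A$ with spacing $a/\lceil a\rceil$. It has $O(a^{d-1})$ points, and it is connected because $d\ge2$. Let $W(X)$ be the set of all $w\in X$ with $\dist(w,\partial A)\le\rho_D(w,X)$. Define the \emph{boundary cost}
\[
K(X)=\sum_{w\in W(X)}\bigl(1+\dist(w,\partial A)\bigr)^p+\sum_{z\in\Lambda}\bigl(1+\rho_D(z,X)+\rho_A(z,X\cap A)\bigr)^p .
\]

\begin{lemma}[cutting]\label{lem:cut}
Let $r$ be an optimal assignment for $X\subset D$. Then
\begin{equation}\label{eq:restrict}
\PA(X\cap A)\le\sum_{v\in X\cap A}r_v^p+CK(X).
\end{equation}
If $X'\subset D$ agrees with $X$ outside $A$, then
\begin{equation}\label{eq:exchange}
\bigl|\bigl(\PA(X)-\PA(X\cap A)\bigr)-\bigl(\PA(X')-\PA(X'\cap A)\bigr)\bigr|\le C\bigl(K(X)+K(X')\bigr).
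\end{equation}
\end{lemma}

\begin{proof}
Consider any nonempty set $V$ with ranges, and a subset $W$ that meets every component. For $z\in\Lambda$, let $\pi(z)$ be a nearest point of $V$. Insert $\pi(z)\pi(z')$ for all grid neighbors $z,z'$. For $w\in W$, insert $w\pi(z_w)$, where $z_w$ is a grid point nearest to $w$. This edge has length at most $2\|w-z_w\|$. The graph is now connected, and the cost is at most
\begin{equation}\label{eq:join}
C\sum_{w\in W}\bigl(1+\dist(w,\partial A)\bigr)^p+C\sum_{z\in\Lambda}\bigl(1+\dist(z,V)\bigr)^p .
\end{equation}

By Lemma~\ref{lem:range}, both endpoints of an edge of the optimal graph between $X\cap A$ and $X\setminus A$ belong to $W(X)$. Inequality \eqref{eq:restrict} is trivial if one of these two sets is empty. Otherwise, $W(X)$ meets every component induced on $X\cap A$, and \eqref{eq:join} with $V=X\cap A$ proves \eqref{eq:restrict}.

Next let $V=X'$, which we may assume to be nonempty. Use $r$ outside $A$ and an optimal assignment for $X'\cap A$ inside. Fix $z_0\in\Lambda$. Let $W$ consist of $W(X)\setminus A$, the point of $X'\cap A$ nearest to $z_0$, and, if $X\cap A=\emptyset$, the point of $X$ nearest to $z_0$. Points that do not exist are omitted. Then $W$ meets every component, and \eqref{eq:join} gives
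\[
\PA(X')\le\sum_{v\in X\setminus A}r_v^p+\PA(X'\cap A)+C\bigl(K(X)+K(X')\bigr).
\]
Adding \eqref{eq:restrict} proves one half of \eqref{eq:exchange}. The other half follows by symmetry.
\end{proof}

\subsection{Probabilistic Properties}

\begin{lemma}\label{lem:rho}
Let $X\subseteq D$ be a random closed set with $\Prob(X\cap S=\emptyset)\le e^{-|S|/3}$ for all cubes $S\subseteq D$. Then $\Prob(\rho_D(x,X)\ge s)\le Ce^{-cs^d}$ for all $x\in D$ and $s\ge0$.
\end{lemma}

\begin{proof}
Let $s\ge1$, and suppose that $2^js\le\rho_D(x,X)<2^{j+1}s$ with $j\ge0$. Consider the largest dyadic cubes of diameter less than $\theta2^js$. The one that contains the witness $y$ is vacant. It has volume at least $c(2^js)^d$, and there are $O(1)$ candidates for it. Sum over $j$.
\end{proof}

The lemma applies to $\Poi_D$, and to any $n/3$ or more of the points $U_i$. In these cases, all moments of the hole radius are bounded. In particular, every locally smooth $\F$ satisfies
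\begin{equation}\label{eq:step}
\|\F(X_m)-\F(X_n)\|_2\le C|m-n|\qquad\text{for }m\ge n/2.
\end{equation}

\begin{lemma}\label{lem:boundary}
The boundary cost $K=K(\Poi_D)$ satisfies $\E K\le Ca^{d-1}$. If $d=2$, then also $\|K-\E K\|_2\le Ca^{3/4}$.
\end{lemma}

\begin{proof}
Write $K=\sum_qK_q$, where $K_q$ collects the terms whose point $w$ or $z$ lies in the unit lattice cell $q$. By the Mecke formula, monotonicity, and Lemma~\ref{lem:rho}, the probability that some $w\in\Poi_D\cap q$ has hole radius at least $s$ is at most $Ce^{-cs}$. H\"older's inequality gives $\|K_q\|_4\le Ce^{-c\dist(q,\partial A)}$. Summing over $q$ proves the first claim.

Let $d=2$ and $h=a^{1/4}$. Define $K^h=\sum_qK_q^h$ by truncating all hole radii at $h$. Then $0\le K_q^h\le K_q$ and $\Prob(K_q^h\ne K_q)\le Ce^{-ch}$. Hence $\|K-K^h\|_2\le Cae^{-ch}\le C$. Each $K_q^h$ is independent of all but $O(h^2)$ of the others. Thus $\Var K^h\le Ch^2\sum_q\|K_q\|_2^2\le Ca^{3/2}$.
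\end{proof}

Finally, we control the large holes of $X_n$. Fix a dyadic side length $b\ge1$ of $D_n$. For $\alpha\ge1$, let
\[
Z_\alpha=\sum_{S\text{ maximal vacant}}|S|^\alpha,\qquad\Sigma_\alpha=\sum_S|S|^\alpha e^{-|S|/2},
\]
where both sums range over dyadic cubes of side at least $b$.

\begin{lemma}\label{lem:holes}
We have $\E Z_\alpha\le\Sigma_\alpha\le Cne^{-b^d/4}$. For all $z>0$ and $v\ge1$,
\[
\Prob(Z_\alpha\ge\Sigma_\alpha+z)\le\exp(-zv^{1-\alpha}/2)+2ne^{-v}.
\]
In particular, $\Prob(Z_1\ge\Sigma_1+z)\le e^{-z/2}$.
\end{lemma}

\begin{proof}
A region of volume $V$ is vacant with probability at most $e^{-V}$, and there are $n/s^d$ dyadic cubes of side $s$. This gives the first claim. It also shows that a vacant dyadic cube of volume greater than $v$ exists with probability at most $2ne^{-v}$.

Let $Z'$ be the contribution of the cubes with $|S|\le v$, and let $\lambda=v^{1-\alpha}/2$. For these cubes, $w_S=e^{\lambda|S|^\alpha}-1\le\lambda|S|^\alpha e^{|S|/2}$. Maximal vacant cubes are disjoint. Expanding the product $e^{\lambda Z'}=\prod_S(1+w_S\mathbf 1\{S\text{ maximal vacant}\})$ therefore gives
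\[
\E e^{\lambda Z'}\le\prod_S\bigl(1+w_Se^{-|S|}\bigr)\le e^{\lambda\Sigma_\alpha}.
\]
Apply Markov's inequality. For $\alpha=1$, let $v\to\infty$.
\end{proof}

\section{Convergence}

\subsection{Convergence of the Mean}

\begin{lemma}\label{lem:limit}
Let $f,g\colon[L_0,\infty)\to[0,\infty)$ be continuous, with $g(L)\to0$. If $f(kL)\le f(L)+g(L)$ for all $L$ and all integers $k\ge1$, then $f$ has a finite limit at infinity. If also $f(kL)\ge f(L)-g(L)$, then $|f(L)-\lim f|\le g(L)$.
\end{lemma}

\begin{proof}
For fixed $L$, we have $L'/\lfloor L'/L\rfloor\to L$ from above as $L'\to\infty$. Hence $\limsup f\le f(L)+g(L)$, and so $\limsup f\le\liminf f$. For the second claim, let $k\to\infty$.
\end{proof}

\begin{theorem}\label{thm:mean}
There is a constant $\gamma>0$ such that $\E Y_n=\gamma n+O(n^{1-1/d})$.
\end{theorem}

\begin{proof}
Let $f(L)=L^{-d}\,\E\PA(\Poi_{[0,L]^d})$. Conditioning on the number of points and rescaling shows that $f$ is continuous. Split $D=[0,kL]^d$ into cubes $A_1,\ldots,A_{k^d}$ of side $L\ge1$, ordered so that consecutive cubes share a facet. Summing \eqref{eq:restrict} over these cubes and using Lemma~\ref{lem:boundary} gives $f(L)\le f(kL)+C/L$.

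For the converse, choose distinct auxiliary points $z_i\in A_i$ and $z_i'\in A_{i+1}$ with $\|z_i-z_i'\|\le1$. Add them to their cubes, solve each cube optimally, and insert the edges $z_iz_i'$. Then remove the auxiliary points from the combined instance. By Lemmas~\ref{lem:smooth} and~\ref{lem:rho}, each addition and each removal changes the optimum by $O(1)$ in expectation. Thus $f(kL)\le f(L)+C/L^d$, and Lemma~\ref{lem:limit} gives $f(L)=\gamma+O(1/L)$.

If $N$ is an independent Poisson variable with mean $n$, then $X_N$ has the law of $\Poi_{D_n}$. By \eqref{eq:step},
\[
\E|\PA(X_N)-\PA(X_n)|\le C\,\E|N-n|+Cn^{1+p/d}\,\Prob(N<n/2)=O(\sqrt n),
\]
and $\sqrt n\le n^{1-1/d}$. Finally, $\gamma>0$ because every node must reach its nearest neighbor.
\end{proof}

\subsection{Concentration of Locally Smooth Functionals}

For a dyadic side length $b$ of $D_n$, let $X^b$ consist of $X$ and the centers of all vacant dyadic cubes of side $b$. This set is $\sqrt d\,b$-dense in $D_n$.

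We use two standard inequalities. Freedman's inequality~\cite{Freedman} concerns martingale differences $\xi_i$ with $|\xi_i|\le B$ whose conditional variances sum to $V$. It states that
\[
\Prob\Bigl(\Bigl|\sum_i\xi_i\Bigr|\ge t,\ V\le v\Bigr)\le2\exp\Bigl(-\frac{t^2}{2(v+Bt)}\Bigr).
\]
McDiarmid's inequality~\cite{McD} concerns a function of $n$ independent variables, each of which can change it by at most $B$. Such a function exceeds its mean by $t$ with probability at most $e^{-2t^2/(nB^2)}$.

\begin{lemma}[filling]\label{lem:fill}
Let $\F$ be locally smooth, and fix $\alpha\ge1$ and $\delta>0$. For large $n$ and every $t\ge\sqrt n$, there is a dyadic side length $b\ge1$ with $b^d\le C\log(2+n/t)$ such that $\Sigma_\alpha\le\delta t$ and
\[
\Prob\bigl(|\F(X_n^b)-\E\F(X_n^b)|\ge t/2\bigr)\le Ce^{-ct^2/n}.
\]
\end{lemma}

\begin{proof}
Take the smallest $b$ with $b^d\ge\kappa\log(2+n/t)$, for a large constant $\kappa$. Lemma~\ref{lem:holes} gives $\Sigma_\alpha\le Cn(2+n/t)^{-\kappa/4}\le C2^{-\kappa/4}t\le\delta t$.

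Write $G(X)=\F(X^b)$, $h=\sqrt d\,b/\theta$, and $\rho^h=\rho^h_{D_n}$. We claim that
\begin{equation}\label{eq:addone}
|G(X\cup\{x\})-G(X)|\le C\rho^h(x,X)^p .
\end{equation}
If the cube of side $b$ containing $x$ is not vacant, then we merely add $x$ to $X^b$, and $\rho_{D_n}(x,X^b)=\rho^h(x,X^b)\le\rho^h(x,X)$. Otherwise, we add $x$ and remove the center. This changes $\F$ by at most $Ch^p$, while the center witnesses $\rho^h(x,X)\ge\sqrt d\,b/2$. This proves \eqref{eq:addone}.

If $t>n$, then $h\le C$, and McDiarmid's inequality finishes the proof. Let $t\le n$, so that every fixed power of $b$ is $O(n/t)$. Let $\xi_i$ be the martingale differences of $G(X_n)$ obtained by revealing $U_1,U_2,\ldots$ in order. With an independent copy $U_i'$ of $U_i$, \eqref{eq:addone} gives
\[
|\xi_i|\le C\,\E\bigl[\rho^h(U_i,X_n\setminus\{U_i\})^p+\rho^h(U_i',X_n\setminus\{U_i\})^p\bigm|U_1,\ldots,U_i\bigr]\le Ch^p .
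\]
For $i\le n/2$, keep only the points $U_j$ with $j>n/2$ in the hole radii. They have not been revealed, so $|\xi_i|\le C$ by Lemma~\ref{lem:rho}. For $i>n/2$, keep only $X_{\lfloor n/2\rfloor}$. The conditional variance of $\xi_i$ is then at most $CI/n$, where
\[
I=\int_{D_n}\rho^h(x,X_{\lfloor n/2\rfloor})^{2p}\,dx .
\]
Thus $V\le C(n+I)$. We have $\E I\le Cn$, and moving one point changes $I$ by at most $Ch^{2p+d}$. By McDiarmid's inequality, $V\le Cn$ except with probability $\exp(-cn/b^{4p+2d})\le e^{-ct^2/n}$. Since $h^pt\le Cn$, Freedman's inequality completes the proof.
\end{proof}

\begin{theorem}[concentration of locally smooth functionals]\label{thm:general}
Let $\F$ be locally smooth. Let $\alpha=\max\{1,p/d\}$ if $p\ne d$, and fix any $\alpha>1$ if $p=d$. Then, for all $n$ and $t\ge0$,
\[
\Prob\bigl(|\F(X_n)-\E\F(X_n)|\ge t\bigr)\le C\exp\bigl(-c\min\{t^2/n,\ t^{1/\alpha}\}\bigr).
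\]
In particular, $\Var\F(X_n)=O(n)$.
\end{theorem}

\begin{proof}
We may assume that $n$ is large and $t\ge\sqrt n$. Let $X=X_n$, and let $M_s$ be the number of vacant dyadic cubes of side $s$. We pass from $X^s$ to $X^{2s}$ by first adding $M_{2s}$ points and then removing $M_s$ points. All sets on the way are $2\sqrt d\,s$-dense, so every step changes $\F$ by at most $Cs^p$. The process ends with $X$. Hence, for every dyadic $b\ge1$,
\begin{equation}\label{eq:remainder}
|\F(X)-\F(X^b)|\le C\sum_{s\ge b}s^pM_s\le C_1Z_\alpha .
\end{equation}
For the last step, note that a maximal vacant cube of side $u$ contributes $\sum_{b\le s\le u}(u/s)^ds^p\le Cu^{d\alpha}$, where $s$ runs over dyadic side lengths.

Choose $b$ by Lemma~\ref{lem:fill} with $\delta=1/(8C_1)$. The means of $\F(X)$ and $\F(X^b)$ then differ by at most $t/8$. So a deviation of $\F(X)$ by $t$ requires a deviation of $\F(X^b)$ by $t/2$, or else $Z_\alpha\ge\Sigma_\alpha+\delta t$. By Lemma~\ref{lem:holes} with $v=t^{1/\alpha}\ge n^{1/(2\alpha)}$, the latter event has probability at most $C\exp(-ct^{1/\alpha})$.
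\end{proof}

\subsection{Optimal Tail Bounds for Power Assignments}

For $\PA$, Theorem~\ref{thm:general} can be sharpened in two places: the case $p=d$ and the lower tail. Let
\[
\Psi(t)=\min\{t^2/n,\ t^{d/p}\}.
\]

\begin{lemma}\label{lem:upper}
For all $t\ge0$, we have $\Prob(Y_n\ge\E Y_n+t)\le Ce^{-c\Psi(t)}$ and $\Prob(Y_n\le\E Y_n-t)\le Ce^{-ct^2/n}$.
\end{lemma}

\begin{proof}
Let $X=X_n$. Give the $M_b$ added centers range $0$ and apply Lemma~\ref{lem:repair}(a). This yields
\begin{equation}\label{eq:oneside}
\PA(X^b)-\PA(X)\le Cb^pM_b=C_2b^{p-d}Z_1 .
\end{equation}

Let $p=d$ and $M_b\ge1$. In an optimal assignment for $X^b$, all ranges are at most $Cb$. Delete the centers, and apply Lemma~\ref{lem:repair}(c) to the remaining neighbors of each center. This costs at most $Cb^dM_b$ and leaves at most $M_b$ components. Join them by fewer than $M_b$ edges of an MST of $X$. The edges shorter than $12\sqrt d\,b$ cost at most $Cb^dM_b$ in total. The others cost at most $C\sum_e|S_e|\le CZ_1$ by Lemma~\ref{lem:mst}. Together with \eqref{eq:oneside}, this proves \eqref{eq:remainder} with $\alpha=1$. So Theorem~\ref{thm:general} holds for $\PA$ with $\alpha=1$ whenever $p\le d$. In this case $0\le Y_n\le Cn$, so only $t\le Cn$ matters, and both claims follow.

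Let $p>d$ and $\alpha=p/d$. The first claim is contained in Theorem~\ref{thm:general}. For the second, we may assume $\sqrt n\le t\le\E Y_n\le Cn$. Choose $b$ by Lemma~\ref{lem:fill} with $\delta=1/(8C_1+8C_2)$. Then $C_2b^{p-d}\Sigma_1\le C_2\Sigma_\alpha\le t/8$. By Lemma~\ref{lem:holes}, the right-hand side of \eqref{eq:oneside} exceeds $t/4$ with probability at most $\exp(-ctb^{d-p})\le e^{-ct^2/n}$. We conclude as in Theorem~\ref{thm:general}.
\end{proof}

For the lower bounds, we shift the optimum by a modification that does not change the law of the sample too much. This is a common route to lower bounds on fluctuations; see Chatterjee~\cite{Ch19}.

\begin{lemma}[switches]\label{lem:switch}
For large $n$ and $0\le t\le cn$, both $\Prob(Y_n\ge\E Y_n+t)$ and $\Prob(Y_n\le\E Y_n-t)$ are at least $ce^{-Ct^2/n}$.
\end{lemma}

\begin{proof}
We will choose a large integer $R$, and then a small $\eps$ with $1/\eps$ an integer. Place $\Omega(n)$ disjoint cubes $Q=z+[-R,R)^d$ in $D_n$, and divide them into cells of side $\eps$. The \emph{core} of $Q$ is $z+[-2,2)^d$, and the rest is its \emph{shell}. The \emph{on-cell} is $z+[0,\eps)^d$. The \emph{off-cell} is a fixed cell of the core that shares a facet with the shell.

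Call $Q$ a \emph{switch} if every shell cell contains exactly one point of $X=X_n$, and the core contains exactly one point, which lies in the on-cell or the off-cell. \emph{Flipping} the switch translates this point to the other of the two cells. Let $X^\circ$ be $X$ without the core points of all switches. A switch is \emph{good} if the on-position $v$ of its core point satisfies $\rho_{D_n}(v,X^\circ)\le R-1$. Flips preserve the law of the sample, the set $X^\circ$, and the set of good switches.

\emph{There are many good switches.} Condition on $Q$ being a switch and on its points. The other points are uniform in $D_n\setminus Q$. Let $\sqrt d\,\eps\le1$ and $\theta(R-1)\ge6$. Every point of every switch cube is within distance $3$ of $X^\circ$. So if $Q$ is not good, then the hole radius of $v$ with respect to $X\cup\overline Q$, defined with $\theta/2$ in place of $\theta$, exceeds $R-1$. For large $n$, Lemma~\ref{lem:rho} applies to $X\cup\overline Q$ with constants that do not depend on $R$ or $\eps$. Fix $R$ so that this event has probability at most $1/2$.

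For fixed $\eps$, the probability that $Q$ is a switch tends to a positive constant. The number $m\le n$ of good switches therefore has mean $\Omega(n)$. Hence $\Prob(m\ge c_1n)\ge c_1$ for some constant $c_1>0$.

\emph{Turning on a good switch raises the optimum by at least $1/2$.} This holds whatever the states of the other switches are. Let $V$ be the instance without the core point of this switch. In the off state, the optimum is at most $\PA(V)+2(2\sqrt d\,\eps)^p$. In the on state, $v$ is at distance at least $1$ from $V$. By Lemma~\ref{lem:range}, an optimal assignment has $1\le r_v\le R-1$, so all neighbors of $v$ lie in the shell. Deleting $v$ saves at least $1$ and leaves at most $(3R)^d$ components by Lemma~\ref{lem:repair}(b). The shell is connected, and $V$ is $\sqrt d\,\eps$-dense in it. By Lemma~\ref{lem:repair}(a),
\[
\PA(V)\le\PA(V\cup\{v\})-1+2(3R)^d(2\sqrt d\,\eps)^p .
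\]
The claim follows if $\eps$ is small enough.

\emph{Conclusion.} Condition on everything except the states of the good switches. These states are then independent and uniform. Start with all of them off, turn them on in random order, and let $f_j$ be the optimum after $j$ steps. Then $f_{j+1}\ge f_j+1/2$. Moreover, $Y_n$ has the law of $f_J$, where $J$ is binomial with parameters $m$ and $1/2$ and is independent of the order. Since $\Var Y_n=O(n)$, there is a constant $C_3\ge1$ for which the event
\[
m\ge c_1n,\qquad|J-m/2|\le C_3\sqrt n,\qquad|f_J-\E Y_n|\le C_3\sqrt n
\]
has probability at least $c_1/2$. Let $k=\lceil2t+2C_3\sqrt n\rceil$. We have $k\le c_1n/8$ if $c$ is small and $n$ is large. On the event above, $f_{J+k}\ge\E Y_n+t$ and $f_{J-k}\le\E Y_n-t$. For the values of $m$ and $j=J$ that it allows, $\binom m{j\pm k}\ge e^{-Ck^2/n}\binom mj$. Summing over $j$ and averaging shows that both probabilities are at least $(c_1/2)e^{-Ck^2/n}$.
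\end{proof}

\begin{lemma}[one isolated node]\label{lem:isolated}
Let $p>d$. For large $n$ and $\sqrt n\le t\le cn^{p/d}$, we have $\Prob(Y_n\ge\E Y_n+t)\ge\exp(-Ct^{d/p})$.
\end{lemma}

\begin{proof}
Let $R=(C_4t)^{1/p}$ for a large constant $C_4$. If $c$ is small, then $R+1\le n^{1/d}/4$. Let $B_1$ and $B$ be the balls of radii $1$ and $R+1$ around the center of $D_n$. The event that $U_1\in B_1$ and $U_2,\ldots,U_n\notin B$ has probability at least $cn^{-1}e^{-CR^d}\ge e^{-C'R^d}$.

We obtain a sample $X'$ conditioned on this event from $X=X_n$ as follows. Replace $U_1$ by a uniform point $v\in B_1$, and replace every other point in $B$ by a uniform point of $D_n\setminus B$. With probability at least $1/2$, the number of replaced points is at most $CR^d$, the set $X$ is $h$-dense with $h=C(\log n)^{1/d}$, and $\PA(X)\ge\E Y_n-C\sqrt n$. Assume that this happens, and let $X''=(X\cup X')\setminus\{v\}$. Local smoothness gives $\PA(X)\le\PA(X'')+CR^dh^p$.

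Take an optimal assignment for $X'$. It has $r_v\ge R$. Delete $v$ and add the points of $X\setminus X'$ with range $0$. By Lemma~\ref{lem:repair}(b), there are at most $(3r_v/R)^d+CR^d\le Cr_v^d$ components. Part (a) yields $\PA(X'')\le\PA(X')-r_v^p+Cr_v^dh^p$. Since $p>d$ and $r_v\ge n^{1/(2p)}$, we obtain for large $n$
\[
\PA(X')\ge\PA(X)+R^p/2\ge\E Y_n+t.\qedhere
\]
\end{proof}

\begin{theorem}[both tails]\label{thm:main}
For all $d\ge2$ and $p>0$, there are constants $c,C>0$ such that, for all sufficiently large $n$,
\begin{align*}
c\,e^{-C\Psi(t)}&\le\Prob(Y_n\ge\E Y_n+t)\le Ce^{-c\Psi(t)},\\
c\,e^{-Ct^2/n}&\le\Prob(Y_n\le\E Y_n-t)\le Ce^{-ct^2/n}.
\end{align*}
The upper bounds hold for all $t\ge0$. The first lower bound holds for $0\le t\le c\max\{n,n^{p/d}\}$, and the second for $0\le t\le cn$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:upper} gives the upper bounds. Lemma~\ref{lem:switch} gives the second lower bound, and also the first if $t\le\sqrt n$ or $p\le d$. For $p>d$ and $\sqrt n\le t\le cn$, take the better of Lemmas~\ref{lem:switch} and~\ref{lem:isolated}. For $p>d$ and $t\ge cn$, we have $\Psi(t)=\Theta(t^{d/p})$, and Lemma~\ref{lem:isolated} applies.
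\end{proof}

Since $0\le Y_n\le C\max\{n,n^{p/d}\}$ and $\E Y_n=\Theta(n)$, the ranges of $t$ are optimal up to constant factors.

\begin{corollary}\label{cor:speed}
For all $d\ge2$ and $p>0$, we have $\Var\PA(n)=\Theta(n^{1-2p/d})$. The ratio $\PA(n)/n^{(d-p)/d}$ converges completely to $\gamma$, and for every sufficiently small fixed $\eps>0$,
\[
\Prob\Bigl(\Bigl|\frac{\PA(n)}{n^{(d-p)/d}}-\gamma\Bigr|>\eps\Bigr)=\exp\bigl(-\Theta(n^{\min\{1,d/p\}})\bigr).
\]
\end{corollary}

\begin{proof}
Use Theorem~\ref{thm:general} and Theorem~\ref{thm:main} with $t=\sqrt n$ for the variance. For the rest, combine Theorem~\ref{thm:mean} with Theorem~\ref{thm:main} at $t=\eps n/2$ and $t=2\eps n$.
\end{proof}

\subsection{Complete Convergence of Traveling Salesman Tours}

Let $\TSP(X)$ be the minimum of $\sum_e\|e\|^p$ over all tours of $X$. A tour of one point is a loop, and a tour of two points is a doubled edge. The first step of the next proof is due to D'Achille et al.~\cite{DMT}. The second is a packing argument of the kind used by Chandra, Karloff, and Tovey~\cite{CKT}.

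\begin{lemma}\label{lem:tsp}
Let $p>1$. There is a constant $\theta'>0$ such that every edge $e$ of an optimal tour of $X$ contains a point $y$ with $\dist(y,X)\ge\theta'\|e\|$. Moreover, $\TSP$ is locally smooth.
\end{lemma}

\begin{proof}
Orient the tour and write $u^+$ for the successor of $u$. Since no 2-opt move improves the tour, distinct points $u,w$ satisfy
\begin{equation}\label{eq:2opt}
\|u-u^+\|^p+\|w-w^+\|^p\le\|u-w\|^p+\|u^+-w^+\|^p .
\end{equation}
Let $l=\|e\|>0$, and choose $\eps>0$ with $2(1/2+2\eps)^p<1$. Let $B$ be the open ball of radius $\eps l/4$ around the midpoint of $e$. Every $w\in X\cap B$ has $\|w-w^+\|>\eps l$. Otherwise, \eqref{eq:2opt} would fail for $w$ and the tail of $e$.

Cover the unit sphere by $k=O(1)$ sets of diameter at most $1/2$. Suppose that the outgoing edges of two points $u,w\in X\cap B$ have directions in the same set and lengths $l_u\ge l_w$. Then $\|u-w\|<l_w/2$ and
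\[
\|u^+-w^+\|\le\|u-w\|+(l_u-l_w)+l_w/2<l_u .
\]
This contradicts \eqref{eq:2opt}. So $B$ contains at most $k$ points of $X$. It also contains $k+1$ disjoint open balls of radius $\eps l/(4k+4)$ centered on $e$, and one of them is vacant. This proves the first claim.

Let $\theta\le\theta'/2$. The edges at $x$ in an optimal tour of $X\cup\{x\}$ have length at most $\rho_D(x,X)$. Hence skipping $x$ costs at most $C\rho_D(x,X)^p$. Conversely, let $u\in X$ be nearest to $x$, and let $l=\|u-u^+\|$ in an optimal tour of $X$. If $l\ge\|u-x\|$, then $\min\{2l,\diam D\}$ is admissible for $x$. So $l\le\rho_D(x,X)$ in any case, and visiting $x$ between $u$ and $u^+$ costs at most $C\rho_D(x,X)^p$.
\end{proof}

\begin{theorem}\label{thm:tsp}
For all $d\ge2$ and $p>1$, the bound of Theorem~\ref{thm:general} holds for $\TSP$, and $\TSP(X_n)/n$ converges completely to a positive constant.
\end{theorem}

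\begin{proof}
By Lemma~\ref{lem:tsp} and Theorem~\ref{thm:general}, it remains to show that $\E\TSP(X_n)/n$ has a positive limit. We follow the proof of Theorem~\ref{thm:mean}. Add the auxiliary points and take an optimal oriented tour in every cube. For $i=1,2,\ldots$, replace the edges $z_iz_i^+$ and $z_i'(z_i')^+$ by $z_iz_i'$ and $z_i^+(z_i')^+$, where successors refer to the original tours. The deleted edges are distinct because their tails are distinct, and every replacement merges two cycles. By Lemmas~\ref{lem:tsp} and~\ref{lem:rho}, each replacement has expected cost $O(1)$. After removing the auxiliary points, we get $f(kL)\le f(L)+C/L^d$. So $f$ converges by Lemma~\ref{lem:limit}. The passage to $X_n$ and the positivity of the limit follow as before.
\end{proof}

\section{Gaussian Fluctuations in the Plane}

In this section, $d=2$.

\subsection{The Cutting Error}

Split $D=[0,L]^2$ into $k^2$ \emph{blocks} $B$ of side $\ell=L/k$. The \emph{cutting error} is
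\[
\Delta=\PA(\Poi_D)-\sum_B\PA(\Poi_B).
\]
Let $\nabla_x\Delta$ be the change of $\Delta$ when a point is added at $x$. By Lemmas~\ref{lem:smooth} and~\ref{lem:rho}, $\|\nabla_x\Delta\|_4\le C$.

Give the points of $\Poi_D$ independent uniform arrival times in $[0,1]$. Let $\Poi^t$ be the set of points that have arrived by time $t$, and let $g_t(x)=\E[\nabla_x\Delta\mid\Poi^t]$. The variance identity of Last and Penrose~\cite{LP}, which holds for every square-integrable function of a Poisson process, states that
\begin{equation}\label{eq:varid}
\Var\Delta=\int_0^1\!\!\int_D\E\bigl[g_t(x)^2\bigr]\,dx\,dt .
\end{equation}
In particular, $\Var\Delta\le CL^2$. In the same way, $\Var\PA(\Poi_B)\le C\ell^2$.

Let $A$ be a square of side $a\ge1$ inside a block $B$. Let $\Delta^A$ be the cutting error after the points in $A$ are replaced by an independent copy. Apply \eqref{eq:exchange} once in $D$ and once in $B$, and subtract. The terms that involve only $A$ cancel, and Lemma~\ref{lem:boundary} gives
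\begin{equation}\label{eq:osc}
|\Delta-\Delta^A|\le Ca+R_A\qquad\text{with }R_A\ge0\text{ and }\|R_A\|_2\le Ca^{3/4}.
\end{equation}
This is a boundary comparison in the sense of Su, whose multiscale inequality~\cite[Theorem~3.1]{Su} could be applied at this point. We give a direct argument instead.

\begin{lemma}\label{lem:cuterror}
For all large $\ell$ and all $k\ge1$, we have $\Var\Delta\le CL^2(\log\log\ell)^{-1/3}$.
\end{lemma}

\begin{proof}
Let $m=\lfloor\frac12\log_2\ell\rfloor$, and define $\tau>0$ by $e^{\tau^2}=\sqrt m$. Fix $t$ with $\lambda=1-t\ge\tau^2/\ell$. The set $\mathcal Q=\Poi_D\setminus\Poi^t$ is a Poisson process of intensity $\lambda$ that is independent of $\Poi^t$. Let $\psi(x)\in\{-1,1\}$ be the sign of $g_t(x)$, and let
\[
\xi(A)=\sum_{x\in\mathcal Q\cap A}\psi(x)-\lambda\int_A\psi .
\]
The Mecke formula, applied conditionally on $\Poi^t$, gives
\begin{equation}\label{eq:mecke}
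\E[\Delta\,\xi(D)]=\lambda\,\E\int_D|g_t| .
\end{equation}

We approximate $\xi(D)$ by likelihood ratios on $m$ scales. For $1\le j\le m$, let $\mathcal A_j$ be the partition of $D$ into squares of side $a_j=2^{-j}\ell\ge\sqrt\ell$. Let $s_j=\tau/(a_j\sqrt\lambda)\le1$. For $A\in\mathcal A_j$, define
\[
T_A=\exp\Bigl(-s_j\lambda\int_A\psi\Bigr)\prod_{x\in\mathcal Q\cap A}\bigl(1+s_j\psi(x)\bigr),\qquad H_A=\frac{T_A-1}{s_j}-\xi(A).
\]
Then $T_A\ge0$ and $\E[T_A\mid\Poi^t]=1$. With $H=\frac1m\sum_j\sum_{A\in\mathcal A_j}H_A$, we have
\begin{equation}\label{eq:decomp}
\xi(D)=\frac1m\sum_{j=1}^m\sum_{A\in\mathcal A_j}\frac{T_A-1}{s_j}-H .
\end{equation}

We first show that $H$ is small. Given $\Poi^t$, the variables $H_A$ are centered, and those of disjoint squares are independent. Let $A\in\mathcal A_i$ and $A'\in\mathcal A_j$ with $A'\subseteq A$. We use $\psi^2=1$, the Mecke formula, and the identity $\E\prod_{x\in\mathcal Q}(1+f(x))=\exp(\lambda\int f)$. They give
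\[
\E[T_AT_{A'}]=e^{s_is_j\lambda|A'|},\qquad
\frac{\E[T_A\xi(A')]}{s_i}=\frac{\E[T_{A'}\xi(A)]}{s_j}=\E[\xi(A)\xi(A')]=\lambda|A'| .
\]
Let $\varphi(u)=(e^u-1-u)/u$. Since $s_is_j\lambda|A'|=\tau^22^{i-j}$, we obtain
\[
\E[H_AH_{A'}]=\lambda|A'|\,\varphi(\tau^22^{i-j})\le\lambda|A'|\,2^{i-j}e^{\tau^2}.
\]
The inequality follows from the power series of $\varphi$. Summing over all pairs of squares gives $\E H^2\le3\lambda L^2e^{\tau^2}/m=3\lambda L^2/\sqrt m$. As $\E H=0$ and $\Var\Delta\le CL^2$,
\[
|\E[\Delta H]|\le CL^2\sqrt\lambda\,m^{-1/4}\le CL^2\sqrt\lambda/\tau .
\]

Now consider the other terms of \eqref{eq:decomp}, and let $A\in\mathcal A_j$. Given $\Poi^t$, $\mathcal Q\setminus A$, and the independent copy in $A$, the variable $\Delta^A$ is fixed and $T_A-1$ is centered. Furthermore, $\E|T_A-1|\le2$ and $\|T_A-1\|_2\le e^{\tau^2/2}=m^{1/4}$. Hence \eqref{eq:osc} gives
\[
\E[\Delta(T_A-1)]=\E[(\Delta-\Delta^A)(T_A-1)]\le Ca_j+Ca_j^{3/4}m^{1/4}\le Ca_j .
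\]
There are $L^2/a_j^2$ squares in $\mathcal A_j$, so $\sum_{A\in\mathcal A_j}\E[\Delta(T_A-1)]/s_j\le CL^2\sqrt\lambda/\tau$. By \eqref{eq:mecke} and \eqref{eq:decomp},
\[
\E\int_D|g_t|\le\frac{CL^2}{\tau\sqrt{1-t}} .
\]
The excluded values of $t$ have measure $\tau^2/\ell\le C/\tau$, and for them we use $\E|g_t(x)|\le C$. Thus $\int_0^1\int_D\E|g_t|\le CL^2/\tau$. We also have $\int_0^1\int_D\E g_t^4\le CL^2$. H\"older's inequality and \eqref{eq:varid} give $\Var\Delta\le CL^2\tau^{-2/3}$, and $\tau^2=\Theta(\log\log\ell)$.
\end{proof}

\subsection{The Central Limit Theorem}

Let $W_2$ denote the quadratic Wasserstein distance, that is, the least $L^2$ distance between two laws over all couplings. We use the multivariate Berry--Esseen theorem~\cite{Bentkus}. It concerns $q$ independent copies of a centered vector $V\in\R^2$ with identity covariance. On every convex set, the law of their sum divided by $\sqrt q$ differs from the standard normal law by at most $C\,\E\|V\|^3/\sqrt q$.

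\begin{theorem}\label{thm:clt}
Let $d=2$ and $p>0$. There is a constant $\sigma>0$ such that, for large $n$,
\[
W_2\Bigl(n^{(p-1)/2}\bigl(\PA(n)-\E\PA(n)\bigr),\ \mathcal N(0,\sigma^2)\Bigr)\le C(\log\log n)^{-1/9}.
\]
In particular, $n^{p-1}\Var\PA(n)\to\sigma^2$.
\end{theorem}

\begin{proof}
\emph{The limiting variance.} For a block $B$ of side $\ell$, let $N_B=|\Poi_B|$. Write
\[
\PA(\Poi_B)=\E\PA(\Poi_B)+a_\ell(N_B-\ell^2)+\zeta_B,
\]
where $\zeta_B$ is centered and uncorrelated with $N_B$. Since $\Var\PA(\Poi_B)\le C\ell^2$, both $|a_\ell|$ and $\sigma(\ell)=\|\zeta_B\|_2/\ell$ are bounded. The function $\sigma(\cdot)$ is continuous, as one sees by conditioning on $N_B$ and rescaling. For large $\ell$, Corollary~\ref{cor:speed} gives
\[
\ell^2\sigma(\ell)^2\ge\E\Var(\PA(\Poi_B)\mid N_B)\ge c\ell^2 .
\]
Let $N=|\Poi_D|$. The $L^2$ distances of $\PA(\Poi_D)$ and $\sum_B\PA(\Poi_B)$ from the space of affine functions of $N$ are $L\sigma(L)$ and $L\sigma(\ell)$, respectively. So Lemma~\ref{lem:cuterror} yields $|\sigma(k\ell)-\sigma(\ell)|\le C(\log\log\ell)^{-1/6}$. By Lemma~\ref{lem:limit}, there is a $\sigma>0$ with
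\begin{equation}\label{eq:sigma}
|\sigma(\ell)-\sigma|\le C(\log\log\ell)^{-1/6}.
\end{equation}

\emph{Reduction to the blocks.} Let $L=\sqrt n$, $\beta=1/(12p+16)$, and $k=\lfloor n^{1/2-\beta}\rfloor$, so that $\ell=\Theta(n^\beta)$. Let $\delta=(\log\log n)^{-1/9}$. Realize $\Poi_D$ as $X_N$, with $N$ independent of the $U_i$. The event $\mathcal E=\{n\le N\le n+\delta\sqrt n\}$ has probability at least $c\delta$, and conditioning on it does not change the law of $Y_n$. With $\Xi=\sum_B\zeta_B$, we have
\[
Y_n-\E\PA(\Poi_D)-\Xi=a_\ell(N-n)+(\Delta-\E\Delta)+\bigl(\PA(X_n)-\PA(X_N)\bigr).
\]
Conditionally on $\mathcal E$, each term on the right has $L^2$ norm at most $C\delta\sqrt n$. For the first, this is clear. For the second, it follows from $\Var\Delta\le C\delta^3n$ and $\Prob(\mathcal E)\ge c\delta$. For the third, it follows from \eqref{eq:step}.

\emph{Normal approximation.} The $k^2$ vectors $\bigl(\zeta_B/(\ell\sigma(\ell)),\,(N_B-\ell^2)/\ell\bigr)$ are independent, identically distributed, and centered, and they have identity covariance. Their $L^4$ norms are at most $C\ell^{p+1}$ because $\PA(\Poi_B)\le CN_B\ell^p$. So the Berry--Esseen error is at most $C\ell^{3p+3}/k\le Cn^{-1/4}$, and $\widetilde\Xi=\Xi/(\sigma(\ell)\sqrt n)$ has a bounded fourth moment. Let $F$ be the distribution function of $\widetilde\Xi$ given $\mathcal E$, and let $\Phi$ be the standard normal one. The limiting normal vector has independent coordinates. Therefore
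\[
|F(x)-\Phi(x)|\le C\delta^{-1}\min\{n^{-1/4},x^{-4}\}.
\]
The monotone coupling and the inequality $(x-y)^2\le2\bigl|x|x|-y|y|\bigr|$ give
\[
W_2(F,\Phi)^2\le4\int|x|\,|F(x)-\Phi(x)|\,dx\le C\delta^{-1}n^{-1/8}.
\]
Together with the previous step and \eqref{eq:sigma}, this shows that $(Y_n-\E\PA(\Poi_D))/\sqrt n$ is within $W_2$ distance $C\delta$ of $\mathcal N(0,\sigma^2)$. Its mean is then $O(\delta)$, so we may center at $\E Y_n$ instead. Finally, $Y_n/\sqrt n=n^{(p-1)/2}\PA(n)$.
\end{proof}

\section{Conclusions and Open Problems}\label{sec:concl}

We have determined both tails of the optimal power assignment, up to constants in the exponent, for all $d\ge2$ and $p>0$. They are of Gaussian type, except that for $p>d$ a single isolated node takes over in the far upper tail. In the plane, the limit law itself is Gaussian. The following questions remain.

\begin{enumerate}
\item Does a central limit theorem hold for $d\ge3$? Lemma~\ref{lem:cuterror} uses that the boundary of a square of side $a$ and the standard deviation of its number of points both have order $a$. For $d\ge3$, the boundary dominates, and estimates of this type cannot suffice. For example, $\bigl||\Poi_D|-|D|\bigr|$ changes by at most $1$ when a point is added. It changes only by $O(a^{d/2})$ in $L^2$ when a cube of side $a$ is resampled. Yet its limit law is not Gaussian.
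\item What is the true rate in Theorem~\ref{thm:clt}? We expect it to be polynomial in $n$.
\item Can the constants in the exponents of Theorem~\ref{thm:main} be identified? For $p>d$, one may hope for a variational formula like that of Hirsch and Willhalm~\cite{HW}.
\end{enumerate}

\end{document}
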